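# Counting Ruelle resonances of analytic Anosov diffeomorphisms by one contour shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jézéquel proved that a real-analytic Anosov diffeomorphism in dimension $d$ has $O(|\log r|^d)$ Ruelle resonances of modulus at least $r$. He also proved that, in each connected component of the space of such maps, the exponent $d$ is either never optimal or optimal on a dense set. We give a short proof of both results. We write each Taylor coefficient of the dynamical determinant as a limit of explicit Fredholm integrals, and bound these by shifting the contour. No space adapted to the dynamics and no Markov partition is constructed. The argument also gives the dichotomy for the stronger property $\limsup N(r)/|\log r|^d>0$.

## 1. Introduction

### Statements

Let $M$ be a closed real-analytic manifold of dimension $d$. A *pair* $(F,w)$ consists of a real-analytic Anosov diffeomorphism $F$ of $M$ and a real-analytic function $w:M\to\mathbb C$. Put $\mathcal Lu=w\cdot u\circ F$. The *Ruelle resonances* of the pair are the poles of the meromorphic continuation to $\mathbb C\setminus\{0\}$ of $(z-\mathcal L)^{-1}:C^\infty(M)\to\mathcal D'(M)$. Let $N_{F,w}(r)$ be the number of resonances of modulus at least $r$, counted with multiplicity. The *dynamical determinant* is the power series

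$$
d_{F,w}(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\,\mathsf t_n\Big),\qquad
\mathsf t_n=\sum_{F^nx=x}\frac{\prod_{k=0}^{n-1}w(F^kx)}{|\det(I-D_xF^n)|}.
$$

A *family* is a collection of pairs $(F_t,w_t)$, indexed by an open interval, such that $F_t(x)$ and $w_t(x)$ are real-analytic in $(t,x)$. An *analytic curve* is the restriction of a family to a compact interval. Convergence of a sequence in $C^\omega$ means uniform convergence of the holomorphic extensions on a fixed complex neighbourhood of $M$.

**Theorem A.** *For every pair there is $C>0$ such that*
$$
|d_{F,w}(z)|\le C\exp\big(C(\log(1+|z|))^{d+1}\big)\qquad(z\in\mathbb C).
$$
*Moreover, $N_{F,w}(r)=O(|\log r|^d)$ as $r\to0$.*

Call a pair *optimal*, respectively *sharp*, if

$$
\limsup_{r\to0}\frac{\log N_{F,w}(r)}{\log|\log r|}=d,
\qquad\text{respectively}\qquad
\limsup_{r\to0}\frac{N_{F,w}(r)}{|\log r|^d}>0 .
$$

By Theorem A, sharp pairs are optimal.

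**Theorem B.**

1. *If one member of a family is optimal, then all members are optimal, except for a set of parameters of Hausdorff dimension zero.*
2. *Let $\mathcal Q$ be a set of pairs that is connected in the $C^1$ topology. Suppose that each point of $\mathcal Q$ has a $C^1$-neighbourhood in $\mathcal Q$ any two points of which are joined by an analytic curve in $\mathcal Q$. If $\mathcal Q$ contains an optimal pair, then every pair in $\mathcal Q$ is the $C^\omega$-limit of a sequence of optimal pairs in $\mathcal Q$.*
3. *Let $\mathcal W$ be a connected component of the space of real-analytic Anosov diffeomorphisms of $M$. If $(F,1)$ is optimal for some $F\in\mathcal W$, then every element of $\mathcal W$ is the $C^\omega$-limit of a sequence of such $F$.*

*All three statements also hold with "sharp" in place of "optimal".*

We take components in the $C^1$ topology. They are the same in the $C^\infty$ and $C^\omega$ topologies.

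Both theorems follow quickly from one estimate.

**Theorem C.** *For a family, write $d_{F_t,w_t}(z)=\sum_{n\ge0}\gamma_n(t)z^n$. Every parameter $t_0$ is the centre of a complex disc $\mathbb D$ to which all the $\gamma_n$ extend holomorphically, and there are $C,c>0$ such that*
$$
|\gamma_n(t)|\le C\exp(-c\,n^{1+1/d})\qquad(n\ge0,\ t\in\mathbb D).
$$

### Previous work

Theorem A and the "optimal" case of Theorem B are due to Jézéquel [J, Theorems 3, 4, 5, 8 and §4.2; arXiv numbering]. His proof starts from the analytic FBI transform on manifolds developed in [GBJ]. With this transform and an escape function, he builds an anisotropic Hilbert space on which $\mathcal L$ and its complex perturbations have rapidly decaying singular values. He then identifies the spectrum and the traces. Finally he applies plurisubharmonic function theory to the order of growth of the determinant, following Christiansen [C] and Bandtlow–Naud [BN].

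An older route to upper bounds goes back to Ruelle [Rue]. It was developed by Rugh [Rug] for surface diffeomorphisms and three-dimensional flows, and by Fried [Fr] for flows in all dimensions. It uses Markov partitions, a correction for overcounted periodic orbits, and a quotient of determinants of nuclear operators. It was recently adapted to Gevrey flows in [J2]. Faure and Roy [FR] proved the upper bound for small perturbations of linear maps of $\mathbb T^2$. I know of no proof of the dichotomy other than the one in [J].

### What is new

The main contribution is the direct proof of Theorem C in Sections 2 and 3. Its only operators are integral operators with explicit analytic kernels. The estimates use hyperbolicity once, to sum two geometric series, and complex perturbations of $F$ need no separate argument. The "sharp" case of Theorem B is a by-product and appears to be new. We do not recover the Hilbert space of [J] or the Gevrey results of its appendix.

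Several ingredients are classical:

- Periodic-orbit sums are obtained from mollified kernels, as in Atiyah–Bott [AB].
- Formula (2) is the Fourier inversion formula with complex phase from analytic microlocal analysis (see [S]). We prove it by the divergence theorem.
- The series (7) is the one behind Mather's characterization of Anosov maps [Ma].
- The use of potential theory for the dichotomy comes from [C, BN, J].

### Results quoted

Apart from textbook analysis and the $C^1$-openness of the Anosov property, we use three results.

**(Q1)** For a $C^\infty$ Anosov diffeomorphism $F$ and a $C^\infty$ weight $w$, the function $d_{F,w}$ is entire, and its zeros are the inverses of the resonances, with multiplicity [LT, Theorem 1].

**(Q2)** Every closed real-analytic manifold has a real-analytic embedding in some $\mathbb R^\ell$ [Mo].

**(Q3)** Let $u_n$ be subharmonic functions on a connected open subset of $\mathbb C$, locally uniformly bounded above (we allow $u_n\equiv-\infty$). If $u=\limsup u_n$ is finite at one point, then it is finite outside a set of Hausdorff dimension zero.

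In (Q3), the upper semicontinuous regularization $u^*\ge u$ is subharmonic and equals $u$ outside a Borel polar set. Since $u^*\not\equiv-\infty$, it is finite outside a Borel polar set [Ra, Theorems 3.4.3 and 3.5.1]. Such sets have Hausdorff dimension zero [HK, Chapter 5].

The result (Q1), which is also background in [J], is qualitative and gives no bound on the number of zeros. We use it only to translate statements about zeros into statements about resonances. Theorem C does not depend on it.

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 2. The coefficients as limits of Fredholm integrals

### An approximate identity

Embed $M$ in $\mathbb R^\ell$ by (Q2). Extend the scalar product bilinearly to $\mathbb C^\ell$. For $\lambda\ge0$ define the entire function

$$
p_\lambda(y)=(2\pi)^{-\ell}\,e^{-\lambda\,y\cdot y}\int_{|\xi|\le\lambda}e^{i\xi\cdot y}\,d\xi .\tag{1}
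$$

For real $y$ we have $|p_\lambda(y)|\le C\lambda^\ell e^{-\lambda|y|^2}$. On any bounded subset of $\mathbb C^\ell$ we have $|p_\lambda|\le e^{C\lambda}$ for $\lambda\ge1$.

The Fourier transform of $p_\lambda$ is the convolution of the indicator function of $\{|\xi|\le\lambda\}$ with the centred Gaussian density of covariance $2\lambda I$. It takes values in $[0,1]$ and tends to $1$ pointwise as $\lambda\to\infty$. Hence, for every $n$, the product $p_\lambda(y_1)\cdots p_\lambda(y_n)$ tends to the Dirac mass at $0$ as a distribution on $\mathbb R^{\ell n}$.

Let $S$ be the unit sphere of $\mathbb R^\ell$, with its uniform probability measure $d\theta$. Put
$$
\varphi_\theta(y)=\theta\cdot y+i\,y\cdot y,\qquad c_\ell=(2\pi)^{-\ell}\operatorname{area}(S).
$$
Then

$$
p_\lambda=\int_Sp^\theta_\lambda\,d\theta,\qquad
p_\lambda^\theta(y)=c_\ell\,(1+i\theta\cdot y)\int_0^\lambda\tau^{\ell-1}e^{i\tau\varphi_\theta(y)}\,d\tau .\tag{2}
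$$

Indeed, both sides vanish at $\lambda=0$. Their derivatives in $\lambda$ agree by the divergence theorem on the ball $|\xi|\le\lambda$, because $-(y\cdot y)e^{i\xi\cdot y}=\operatorname{div}_\xi(iy\,e^{i\xi\cdot y})$.

### A closed manifold of dimension $\ell$

To use $p_\lambda$ we must integrate over $\ell$ dimensions, and to shift contours we want no boundary. We therefore double a tubular neighbourhood of $M$.

View $\mathbb R^\ell$ as $\mathbb R^\ell\times\{0\}\subset\mathbb R^{\ell+1}$, and let $q:\mathbb R^{\ell+1}\to\mathbb R^\ell$ be the orthogonal projection. Let $\beta$ be the nearest-point projection onto $M$. It is real-analytic near $M$. Fix a small $\rho>0$ and put

$$
X=\{a\in\mathbb R^{\ell+1}:\operatorname{dist}(a,M)=\rho\}.
$$

This is a closed real-analytic hypersurface, and $\beta:X\to M$ is a sphere bundle. We give $X$ its surface measure.

Let $P_x:\mathbb R^\ell\to T_xM$ be the orthogonal projection. We have $\beta=\beta\circ q$ and $\operatorname{dist}(a,M)^2=\operatorname{dist}(qa,M)^2+a_{\ell+1}^2$. So, for $x\in M$, the only points $b\in X$ with $qb=x$ are $b=(x,\pm\rho)$. At these two points,

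$$
\beta(b)=x,\qquad T_bX=\mathbb R^\ell,\qquad q|_{T_bX}=I,\qquad D_b\beta|_{T_bX}=P_x .\tag{3}
$$

Given a family, put $f_t=F_t\circ\beta$ and define a kernel on $X\times X$ by

$$
K_{t,\lambda}(a,b)=\tfrac12\,w_t(\beta a)\;p_\lambda\big(f_t(a)-qb\big).\tag{4}
$$

### Fredholm integrals

For continuous kernels $K_1,\dots,K_n$ on $X\times X$, set

$$
\begin{aligned}
\Delta(K_1,\dots,K_n)&=\frac1{n!}\int_{X^n}\det\big[K_j(a_j,a_k)\big]_{j,k=1}^n\,da\\
&=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}\sigma\int_{X^n}\prod_{j=1}^nK_j(a_j,a_{\sigma j})\,da .
\end{aligned}\tag{5}
$$

This expression is multilinear. Write $\Delta_n(K)=\Delta(K,\dots,K)$ and $\Delta_0(K)=1$. Splitting permutations into cycles gives Fredholm's identity of formal power series:

$$
\sum_{n\ge0}(-z)^n\Delta_n(K)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\int_{X^n}\prod_{j\in\mathbb Z/n}K(a_j,a_{j+1})\,da\Big).\tag{6}
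$$

**Lemma 1.** *For each real parameter $t$ and each $n$, we have $\Delta_n(K_{t,\lambda})\to(-1)^n\gamma_n(t)$ as $\lambda\to\infty$.*

*Proof.* Drop $t$ from the notation. By (6), it suffices to show that
$$
2^{-n}\int_{X^n}\prod_{j\in\mathbb Z/n}w(\beta a_j)\,p_\lambda(y_j)\,da\longrightarrow\mathsf t_n,
\qquad\text{where } y_j=f(a_j)-qa_{j+1}.
$$

The zeros of the map $(a_j)\mapsto(y_j)$ from $X^n$ to $\mathbb R^{\ell n}$ are the points $a_j=(x_j,\pm\rho)$ with $x_j=F^jx$ and $F^nx=x$. Each such $x$ gives $2^n$ zeros.

By (3), the differential at a zero is $(u_j)\mapsto(L_ju_j-u_{j+1})$, where $L_j=D_{x_j}F\circ P_{x_j}$. The absolute value of its determinant is
$$
|\det(I-L_{n-1}\cdots L_0)|=|\det(I-D_xF^n\circ P_x)|=|\det(I-D_xF^n)|\ne0 .
$$
So there are finitely many zeros, and $(y_j)$ is a coordinate system near each of them.

Take a smooth partition of unity. Away from the zeros the integrand is $O(\lambda^{\ell n}e^{-c\lambda})$. Near a zero, change variables to $(y_j)$ and use the convergence of $\prod_jp_\lambda(y_j)$ to the Dirac mass. In the limit, that zero contributes $2^{-n}\prod_jw(x_j)/|\det(I-D_xF^n)|$. These contributions sum to $\mathsf t_n$. ∎

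## 3. Proof of Theorem C

Assume $t_0=0$, and write $F=F_0$ and $f=f_0$.

Let $\mathbb B$ be the open unit ball of $\mathbb C^d$. Choose finitely many bounded holomorphic maps $\psi_i:\mathbb B\to\mathbb C^\ell$ whose restrictions to $\mathbb B\cap\mathbb R^d$ are local parametrizations of $M$, and such that the sets $\psi_i(\frac12\mathbb B\cap\mathbb R^d)$ cover $M$. Put $Z=\bigcup_i\psi_i(\frac12\mathbb B)$.

Choose a small disc $\mathbb D$ centred at $0$ and a bounded open neighbourhood $\Omega$ of $X$ in $\mathbb C^{\ell+1}$ such that:

- $f_t(a)$ and $w_t(\beta a)$ extend to bounded holomorphic functions on $\mathbb D\times\Omega$;
- $f_t(\Omega)\subset Z$ for all $t\in\mathbb D$.

The second condition can be met because, near each point of $\{0\}\times X$, we have $f_t(a)=\psi_i(g(t,a))$ for some $i$ and some real-analytic $g$ with $|g|<\frac12$. This remains true for nearby complex $(t,a)$.

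Formula (4) now defines $K_{t,\lambda}(a,b)$ holomorphically on $\mathbb D\times\Omega^2$.

### Approximation by kernels of low rank

**Lemma 2.** *There is $C_1$ such that, for every $t\in\mathbb D$ and every integer $m\ge1$, we can write $K_{t,m}=A+E$ on $\Omega^2$, where $|E|\le C_1e^{-m}$ and $A(a,b)$ is a sum of at most $C_1m^d$ products $u(a)v(b)$ of holomorphic functions on $\Omega$.*

*Proof.* Fix an open ball of $\mathbb C^\ell$ containing the closure of $\bigcup_i\psi_i(\mathbb B)$. Let $H$ be the Hilbert space of square-integrable holomorphic functions on that ball. By the mean value inequality, $|h\circ\psi_i|\le C\|h\|$ on $\mathbb B$ for all $h\in H$.

For $k\ge1$, let $H_k$ consist of those $h\in H$ for which every $h\circ\psi_i$ vanishes to order at least $k$ at $0$. This is a closed subspace of codimension at most $Ck^d$. The Schwarz lemma, applied on complex lines through $0$, gives
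$$
\sup_Z|h|\le C2^{-k}\|h\|\qquad(h\in H_k).
$$

Let $(e_j)$ be an orthonormal basis of $H_k^\perp$. For $b\in\Omega$, the function $h_b=p_m(\,\cdot-qb)$ has norm at most $e^{Cm}$, and $\langle h_b,e_j\rangle$ is holomorphic in $b$. Applying the last inequality to the orthogonal projection of $h_b$ onto $H_k$, we get
$$
\Big|p_m(x-qb)-\sum_je_j(x)\langle h_b,e_j\rangle\Big|\le C2^{-k}e^{Cm}\qquad(x\in Z,\ b\in\Omega).
$$
Take $k$ to be a large fixed multiple of $m$, put $x=f_t(a)$, and multiply by $\frac12w_t(\beta a)$. ∎

### The directions of the shift

For vector fields $V,V'$ on $X$, put
$$
Y_{V,V'}(a,b)=D_af\,V(a)-qV'(b)\in\mathbb R^\ell .
$$
This is the derivative of $f(a)-qb$ when $a$ moves along $V$ and $b$ moves along $V'$. For $\theta\in S$, call $(\theta,V,V')$ *admissible* if
$$
\theta\cdot Y_{V,V'}(a,b)\ge\tfrac12\qquad\text{for all }a,b\in X\text{ with }f(a)=qb .
$$

**Lemma 3.** *There is a finite set $\mathcal V$ of real-analytic vector fields on $X$ with the following property. For all $n$, all $\sigma\in\mathfrak S_n$ and all $\theta_1,\dots,\theta_n\in S$, there are $V_1,\dots,V_n\in\mathcal V$ such that every triple $(\theta_j,V_j,V_{\sigma j})$ is admissible.*

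*Proof.* First take a two-sided sequence $\Theta=(\theta_j)_{j\in\mathbb Z}$ in $S$. Split the vector field $g_j(x)=P_x\theta_j$ on $M$ into its stable and unstable parts $g_j^s$ and $g_j^u$, which are continuous. With $F_*$ the push-forward of vector fields, define

$$
v_j=\sum_{k\ge0}F_*^{-k-1}g^u_{j+k}-\sum_{k\ge0}F_*^{k}\,g^s_{j-1-k}.\tag{7}
$$

Since $F$ is Anosov, both series converge geometrically in the supremum norm, uniformly in $\Theta$. Telescoping gives $F_*v_j-v_{j+1}=g_j$.

Lift $v_j$ to the unique continuous vector field $W_j$ on $X$ such that $D\beta\,W_j=v_j\circ\beta$ and $W_j+\theta_{j-1}$ is orthogonal to the fibres of $\beta:X\to M$.

Suppose that $f(a)=qb$, and call this point $x\in M$. Then $D_af\,W_0(a)=(F_*v_0)(x)$, while (3) gives $qW_1(b)=v_1(x)-(I-P_x)\theta_0$. Therefore

$$
Y_{W_0,W_1}(a,b)=P_x\theta_0+(I-P_x)\theta_0=\theta_0 .\tag{8}
$$

By the uniform convergence in (7), the map $\Theta\mapsto W_0$ is continuous from the compact product space $S^{\mathbb Z}$ to the continuous vector fields on $X$ with the supremum norm. So its image is compact. Real-analytic vector fields are dense in the continuous ones: approximate the components by polynomials and project orthogonally to $TX$. Hence there is a finite set $\mathcal V$ of real-analytic fields such that every $W_0$ is within $\eta=1/(2+2\|Df\|_\infty)$ of an element of $\mathcal V$.

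Now let $\sigma$ and $\theta_1,\dots,\theta_n$ be given. Choose $V_j\in\mathcal V$ within $\eta$ of the field $W_0$ attached to the sequence $(\theta_{\sigma^kj})_{k\in\mathbb Z}$. The field $W_1$ of that sequence is the field $W_0$ of the sequence for $\sigma j$. So (8) gives $|Y_{V_j,V_{\sigma j}}(a,b)-\theta_j|\le\frac12$ whenever $f(a)=qb$, and this implies admissibility. ∎

### The contour shift

**Lemma 4.** *After shrinking $\mathbb D$, there are $\kappa,C_2>0$ with the following property. Fix $t\in\mathbb D$ and put*
$$
\Gamma_\theta=\{(a,b)\in\Omega^2:\operatorname{Im}\varphi_\theta(f_t(a)-qb)\ge\kappa\}.
$$
*Then, for all $n$, all $\theta_1,\dots,\theta_n\in S$ and all holomorphic functions $K_1,\dots,K_n$ on $\Omega^2$,*
$$
|\Delta(K_1,\dots,K_n)|\le C_2^n\prod_{j=1}^n\sup_{\Gamma_{\theta_j}}|K_j| .
$$

*Proof.* For $V\in\mathcal V$, let $\Phi^V_\zeta$ be its flow at time $\zeta$, and let $J^V_\zeta$ be the Jacobian of $\Phi^V_\zeta$ for the surface measure. Both are real-analytic in $(\zeta,a)$. Since $\mathcal V$ is finite and $X$ is compact, they all extend holomorphically in $\zeta$ to one disc $|\zeta|<\varepsilon_0$. We may assume that on this disc $|J^V_\zeta|\le2$ and $\Phi^V_\zeta(X)$ stays in a compact subset of $\Omega$.

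For $h$ holomorphic on $\Omega^n$ and $V_1,\dots,V_n\in\mathcal V$, we have

$$
\int_{X^n}h\,da=\int_{X^n}h\big(\Phi^{V_1}_\zeta a_1,\dots,\Phi^{V_n}_\zeta a_n\big)\prod_{j}J_\zeta^{V_j}(a_j)\,da .\tag{9}
$$

For real $\zeta$ this is a change of variables. By the identity theorem it holds for all $|\zeta|<\varepsilon_0$. We will take $\zeta=i\varepsilon$ with $0<\varepsilon<\varepsilon_0$.

Let $(\theta,V,V')\in S\times\mathcal V^2$ be admissible and let $a,b\in X$. Write $y=f(a)-qb$ and $Y=Y_{V,V'}(a,b)$. Both vectors are real. Taylor's formula gives
$$
\tilde y:=f_t(\Phi^V_{i\varepsilon}a)-q\,\Phi^{V'}_{i\varepsilon}b=y+i\varepsilon Y+O(\varepsilon^2+|t|),
$$
and hence
$$
\operatorname{Im}\varphi_\theta(\tilde y)=|y|^2+\varepsilon\,\theta\cdot Y+O(\varepsilon^2+|t|).
$$
The errors are uniform in $(\theta,V,V',a,b)$.

The tuples $(\theta,V,V',a,b)$ with $(\theta,V,V')$ admissible and $\theta\cdot Y\le\frac14$ form a compact set. On this set $y\neq0$ by admissibility, so $|y|$ has a positive lower bound there. As $Y$ is bounded, it follows that for small $\varepsilon$ we have $|y|^2+\varepsilon\,\theta\cdot Y\ge\varepsilon/4$, whether or not $\theta\cdot Y\le\frac14$.

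Fix $\varepsilon$ small, and then shrink $\mathbb D$, so that the error term is at most $\varepsilon/8$. With $\kappa=\varepsilon/8$, we have shown that

$$
(\Phi^V_{i\varepsilon}a,\ \Phi^{V'}_{i\varepsilon}b)\in\Gamma_\theta\qquad\text{for all admissible }(\theta,V,V')\in S\times\mathcal V^2\text{ and all }a,b\in X.\tag{10}
$$

None of these choices depends on $n$.

For each permutation $\sigma$ in (5), take $V_1,\dots,V_n$ from Lemma 3, and apply (9) with $\zeta=i\varepsilon$ to $h=\prod_jK_j(a_j,a_{\sigma j})$. By (10), the integral has modulus at most $(2\operatorname{vol}X)^n\prod_j\sup_{\Gamma_{\theta_j}}|K_j|$. Averaging over $\sigma$ proves the lemma. ∎

### Conclusion of the proof

Fix $t\in\mathbb D$. The constants below do not depend on $t$, $n$, $m$, $\lambda$ or $\theta$.

Define $K^\theta_{t,\lambda}$ by (4) with $p^\theta_\lambda$ in place of $p_\lambda$. By (2), its average over $\theta$ is $K_{t,\lambda}$. On $\Gamma_\theta$ the exponential in (2) has modulus at most $e^{-\kappa\tau}$. So, for $\lambda\ge m\ge1$,

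$$
|K^\theta_{t,\lambda}|\le C,\qquad|K^\theta_{t,\lambda}-K^\theta_{t,m}|\le Ce^{-cm}\qquad\text{on }\Gamma_\theta .\tag{11}
$$

Let $n\ge2C_1$, let $m=\lfloor(n/(2C_1))^{1/d}\rfloor$, and let $\lambda\ge m$. Write $K_{t,m}=A+E$ as in Lemma 2, so that $A$ is a sum of at most $n/2$ products $u(a)v(b)$. Put $R=K_{t,\lambda}-A$. Then $A$ and $R$ are the averages over $\theta$ of the holomorphic kernels
$$
A^\theta=K^\theta_{t,m}-E,\qquad R^\theta=K^\theta_{t,\lambda}-K^\theta_{t,m}+E .
$$
By (11) and Lemma 2, we have $|A^\theta|\le C$ and $|R^\theta|\le Ce^{-cm}$ on $\Gamma_\theta$.

Expand $\Delta_n(K_{t,\lambda})=\Delta(A+R,\dots,A+R)$ into $2^n$ terms.

- **A term with more than $n/2$ entries $A$ is zero.** The corresponding rows of the determinant in (5) lie in the span of at most $n/2$ vectors $(v(a_1),\dots,v(a_n))$, so they are linearly dependent.
- **Every other term has at least $n/2$ entries $R$.** Write its $j$th entry as an average over $\theta_j$, take the averages outside $\Delta$, and apply Lemma 4. The term has modulus at most $C^ne^{-cmn/2}$.

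Since $m\ge cn^{1/d}$, we obtain
$$
|\Delta_n(K_{t,\lambda})|\le C^ne^{-cn^{1+1/d}}\le C'e^{-c'n^{1+1/d}}\qquad(t\in\mathbb D,\ \lambda\ge m),
$$
with $C',c'>0$. For the finitely many $n<2C_1$, Lemma 4 and the first bound in (11) give the same estimate for all $\lambda\ge1$, after increasing $C'$.

For fixed $n$, the functions $t\mapsto(-1)^n\Delta_n(K_{t,\lambda})$ are therefore holomorphic and uniformly bounded on $\mathbb D$ as $\lambda\to\infty$. By Lemma 1 they converge to $\gamma_n(t)$ for real $t$. By Vitali's theorem they converge on $\mathbb D$ to a holomorphic extension of $\gamma_n$, which satisfies the same bound. This proves Theorem C. ∎

## 4. From coefficients to resonances

We need a standard fact about entire functions, whose proof we include.

**Lemma 5.** *Let $g(z)=\sum\gamma_nz^n$ with $\gamma_0=1$ and $|\gamma_n|\le Ce^{-cn^{1+1/d}}$. Put $\mu(x)=\log\max_{|z|=e^x}|g(z)|$, and let $\nu(x)$ be the number of zeros of $g$ in $|z|\le e^x$. Then $\mu(x)=O(x^{d+1})$ and $\nu(x)=O(x^d)$ as $x\to+\infty$. Moreover, for every $\alpha>0$,*
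$$
\nu(x)=o(x^\alpha)\iff n^{-1-1/\alpha}\log|\gamma_n|\to-\infty .
$$

*Proof.* Suppose that $|\gamma_n|\le C_Be^{-Bn^{1+1/\alpha}}$ for all $n$, where $B>0$, and let $x>0$. The quantity $n(x+1)-Bn^{1+1/\alpha}$ is positive only if $n<((x+1)/B)^\alpha$. So it never exceeds $B^{-\alpha}(x+1)^{\alpha+1}$, and
$$
|\gamma_n|e^{nx}\le C_B\,e^{-n}\exp\big(B^{-\alpha}(x+1)^{\alpha+1}\big).
$$
Summing over $n$ gives the first inequality below, and Jensen's formula gives the second:
$$
\mu(x)\le B^{-\alpha}(x+1)^{\alpha+1}+\log(2C_B),\qquad x\,\nu(x)\le\mu(2x).
$$
Taking $\alpha=d$ and $B=c$ proves the two $O$-bounds. If $B$ can be taken arbitrarily large, we get $\nu(x)=o(x^\alpha)$. This proves "$\Leftarrow$".

Conversely, suppose that $\nu(x)=o(x^\alpha)$. Since $g$ has order zero, Hadamard's theorem gives $g(z)=\prod_k(1-z/z_k)$. Hence
$$
\mu(x)\le\sum_k\log\Big(1+\frac{e^x}{|z_k|}\Big)=\int_{\mathbb R}\frac{\nu(x+u)}{1+e^u}\,du .
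$$
Because $\nu$ vanishes near $-\infty$, the range $u\le x$ contributes $O(x\,\nu(2x))$. The range $u>x$ contributes at most $\int_0^\infty\nu(2u)e^{-u}du<\infty$. So $\mu(x)=o(x^{\alpha+1})$. For any $B>0$, Cauchy's inequality with $x=Bn^{1/\alpha}$ now gives
$$
\log|\gamma_n|\le\mu(x)-nx=(-B+o(1))\,n^{1+1/\alpha}.
$$
This proves "$\Rightarrow$". ∎

**Proof of Theorem A.** Apply Theorem C to a constant family, and Lemma 5 to $g=d_{F,w}$. By (Q1), we have $N_{F,w}(r)=\nu(|\log r|)$ for $r<1$. ∎

**Proof of Theorem B.**

*Part 1.* The discs of Theorem C are centred on the real axis. If two of them meet, their intersection is convex and contains a real interval, so the two extensions of $\gamma_n$ agree there. Thus the $\gamma_n$ are holomorphic on the union $U$ of the discs. This set is connected, and the $\gamma_n$ are locally bounded on it, uniformly in $n$.

For $\alpha>0$, we may therefore apply (Q3) to
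$$
u_\alpha(t)=\limsup_{n\to\infty}\,n^{-1-1/\alpha}\log|\gamma_n(t)|\qquad(t\in U).
$$
If $u_\alpha$ is finite at one point, then it is finite outside a set of Hausdorff dimension zero.

For a real parameter $t$, Lemma 5 and (Q1) give
$$
u_\alpha(t)>-\infty\iff\limsup_{r\to0}\frac{N_{F_t,w_t}(r)}{|\log r|^\alpha}>0 .
$$
So $(F_t,w_t)$ is sharp exactly when $u_d(t)$ is finite. By Theorem A, it is optimal exactly when $u_\alpha(t)$ is finite for every rational $\alpha\in(0,d)$. A countable union of sets of Hausdorff dimension zero has Hausdorff dimension zero. This proves Part 1 for both properties.

*Part 2.* Let $\mathcal G$ be the set of optimal (respectively sharp) pairs in $\mathcal Q$, and let $\overline{\mathcal G}$ be its $C^1$-closure in $\mathcal Q$. Take a point of $\overline{\mathcal G}$ and a neighbourhood $\mathcal U$ of it as in the hypothesis.

Then $\mathcal U$ meets $\mathcal G$, so every point of $\mathcal U$ is joined to a point of $\mathcal G$ by an analytic curve in $\mathcal Q$. By Part 1, the curve lies in $\mathcal G$ for a dense set of parameters. Along an analytic curve, convergence of parameters implies convergence in $C^\omega$. So every point of $\mathcal U$ is the $C^\omega$-limit of a sequence in $\mathcal G$.

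It follows that $\overline{\mathcal G}$ is open and consists of such limits. It is also closed and nonempty, so it equals $\mathcal Q$.

*Part 3.* We check that $\mathcal Q=\mathcal W\times\{1\}$ satisfies the hypothesis of Part 2. Let $F\in\mathcal W$. If $G_0,G_1\in\mathcal W$ are sufficiently $C^1$-close to $F$, then the maps
$$
G_t=\beta\circ\big((1-t)G_0+tG_1\big),\qquad-1<t<2,
$$
are well defined and $C^1$-close to $F$. Hence they are Anosov diffeomorphisms. They form a real-analytic family through $G_0$ and $G_1$, and this family stays in the component $\mathcal W$. ∎

**Remark (the two-torus).** Slipantschuk, Bandtlow and Just [SBJ, Theorem 1.3(i)] construct, in every homotopy class of analytic Anosov diffeomorphisms of $\mathbb T^2$, a map whose eigenvalues satisfy $-\log|\lambda_n|\sim\eta\sqrt n$ with $\eta>0$. As explained in [J, §4.3], these eigenvalues are the resonances for $w=1$, and each homotopy class is connected by [FG]. The examples are therefore sharp. With this input, which we do not reprove, Theorem B shows that sharp maps are $C^\omega$-dense among the analytic Anosov diffeomorphisms of $\mathbb T^2$. This strengthens [J, Theorem 6], which gives the density of optimal maps.

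## References

[AB] M. F. Atiyah and R. Bott, *A Lefschetz fixed point formula for elliptic complexes I*, Ann. of Math. 86 (1967), 374–407.

[BN] O. F. Bandtlow and F. Naud, *Lower bounds for the Ruelle spectrum of analytic expanding circle maps*, Ergodic Theory Dynam. Systems 39 (2019), 289–310.

[C] T. Christiansen, *Several complex variables and the distribution of resonances in potential scattering*, Comm. Math. Phys. 259 (2005), 711–728.

[FG] F. T. Farrell and A. Gogolev, *The space of Anosov diffeomorphisms*, J. London Math. Soc. 89 (2014), 383–396.

[FR] F. Faure and N. Roy, *Ruelle–Pollicott resonances for real analytic hyperbolic maps*, Nonlinearity 19 (2006), 1233–1252.

[Fr] D. Fried, *Meromorphic zeta functions for analytic flows*, Comm. Math. Phys. 174 (1995), 161–190.

[GBJ] Y. Guedes Bonthonneau and M. Jézéquel, *FBI transform in Gevrey classes and Anosov flows*, arXiv:2001.03610.

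[HK] W. K. Hayman and P. B. Kennedy, *Subharmonic Functions, Vol. I*, Academic Press, 1976.

[J] M. Jézéquel, *Distribution of Ruelle resonances for real-analytic Anosov diffeomorphisms*, Ann. H. Lebesgue 7 (2024), 673–726; arXiv:2212.09881.

[J2] M. Jézéquel, *Bound on the number of Ruelle resonances for Gevrey hyperbolic flows*, arXiv:2604.13702.

[LT] C. Liverani and M. Tsujii, *Zeta functions and dynamical systems*, Nonlinearity 19 (2006), 2467–2473.

[Ma] J. N. Mather, *Characterization of Anosov diffeomorphisms*, Indag. Math. 30 (1968), 479–483.

[Mo] C. B. Morrey, *The analytic embedding of abstract real-analytic manifolds*, Ann. of Math. 68 (1958), 159–201.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[Rue] D. Ruelle, *Zeta-functions for expanding maps and Anosov flows*, Invent. Math. 34 (1976), 231–242.

[Rug] H. H. Rugh, *Generalized Fredholm determinants and Selberg zeta functions for Axiom A dynamical systems*, Ergodic Theory Dynam. Systems 16 (1996), 805–819.

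[S] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[SBJ] J. Slipantschuk, O. F. Bandtlow and W. Just, *Resonances for rational Anosov maps on the torus*, arXiv:2211.05925.
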